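\documentclass[final]{svjour3}
\smartqed
\usepackage{bm,amsmath,amssymb}

\newcommand{\an}[1]{\langle #1 \rangle}
\newcommand\enorm[1]{\left|\!\left|\!\left| #1\right|\!\right|\!\right|}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Proj}{{\sf P}}
\newcommand{\I}{{\sf I}}
\newcommand{\hh}{{\sf h}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Lag}{\mathcal L}
\newcommand{\Ned}{\mathcal N}
\newcommand{\dO}{\partial\Omega_i}
\newcommand{\gG}{\nabla_\Gamma}

\title{A spurious-free hybridized discontinuous Galerkin method for Maxwell's
equations on nonmatching meshes in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A spurious-free HDG method on nonmatching meshes}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We construct a coupling of edge elements across nonmatching tetrahedral meshes
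that has no spurious eigenvalues and converges with the optimal order. It is a
hybridized discontinuous Galerkin (HDG) method on the level of subdomains, in
which the usual penalty acts only on a facewise polynomial projection of the
tangential jump. For every order $k\ge1$, every Lipschitz polyhedron and bounded
measurable coefficients, the $j$-th positive discrete eigenvalue converges to the
$j$-th positive Maxwell eigenvalue. Under the piecewise regularity used in the
conforming theory, the errors are $O(h^k)$ for the fields and $O(h^{2k})$ for the
eigenvalues. The meshes need not be nested, quasi-uniform or of comparable size,
and several subdomains may meet along an edge. This solves the three-dimensional
version of a problem that Buffa, Perugia and Warburton solved in two dimensions.
\end{abstract}

\section{Introduction}
The subject of this paper is the approximation of Maxwell's equations on meshes
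that are generated independently in different parts of the domain. Our model
problems are the eigenvalue problem and the time-harmonic problem for a perfectly
conducting cavity: find $u\in V=H_0(\curl;\Omega)$ such that
\begin{subequations}
\begin{align}
 (\nu\curl u,\curl v)&=\lambda(\varepsilon u,v) &&\forall v\in V,\label{evp}\\
 (\nu\curl u,\curl v)-\omega^2(\varepsilon u,v)&=(f,v) &&\forall v\in V,\label{src}
\end{align}
\end{subequations}
respectively. The domain $\Omega\subset\mathbb R^3$ is a bounded connected
Lipschitz polyhedron of any topology, and $f\in L^2(\Omega)^3$. The coefficients
$\varepsilon$ and $\nu$ are bounded, measurable, symmetric and uniformly positive
definite matrix fields. All functions are real.

On conforming meshes, edge elements approximate both problems correctly
\cite{Kikuchi89,CFR00,Monk03}, and so do discontinuous Galerkin methods
\cite{BP06}. On general nonmatching meshes, the latter can produce spurious
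eigenvalues \cite{BHP07}. Buffa, Perugia and Warburton \cite{BPW09} removed them
in two dimensions by penalizing a projection of the jump, and proved spectral
correctness. Theirs is the closest earlier work.

Less is known in three dimensions. For coercive source problems, the mortar method
of \cite{BBM01} converges with a logarithmic loss under extra regularity, and that
of \cite{HSZ08} is nearly optimal on nested interface meshes. For the interior
penalty coupling of first-kind edge elements of order $k$, the available estimate
is $O(h^{k-1})$, which is observed to be sharp for $k=1$ \cite{CHO16}. A hybrid
Nitsche coupling was proposed in \cite{HFSWO10}. The mortar method of
\cite{BCFSV20} for the eigenvalue problem builds its multiplier from smooth
splines, and this construction has no counterpart for edge elements. To our
knowledge, it has remained open to couple edge elements on general nonmatching
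tetrahedral meshes in a way that is provably spurious-free and of optimal order.

We solve this problem with the reduced stabilization of Lehrenfeld
\cite{Lehrenfeld10} and Oikawa \cite{Oikawa15}. For the Poisson equation, Oikawa
observed that the flux terms of an HDG scheme see only a low-degree projection of
the jump, so that the complementary part can be removed from the penalty. There
the gain is a smaller number of unknowns. Here the gain is a larger kernel: with a
few additional gradient functions on the subdomain boundaries, the reduced form
vanishes on enough fields to approximate every gradient. However, the
complementary part is no longer controlled by the element unknowns, as it is for
the Poisson equation. We therefore keep it in two weak terms that do not affect
gradients: the surface curl of the jump in the stiffness form, and the jump itself
in the mass form. Stabilizing the mass form is a device borrowed from virtual
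elements, see e.g.\ \cite{BBDMR18}. No divergence penalty or Lagrange multiplier
is used.

We prove that the positive discrete eigenvalues converge to the exact ones, with
their multiplicities and with no others in between (Theorem~\ref{thm:spec}). No
regularity is assumed for this. We then obtain a quasi-best approximation result
and the order $h^k$ for \eqref{src} (Theorem~\ref{thm:src}), and the order
$h^{2k}$ for the eigenvalues (Theorem~\ref{thm:rate}). The results hold for every
positive stabilization parameter. The constants depend neither on the ratio of
the mesh sizes in neighbouring subdomains nor on the shapes of the intersections
of their faces.

Sect.~2 fixes the notation and collects the auxiliary results. The scheme and its
kernel are described in Sect.~3. Sect.~4 contains the proofs of discrete
compactness and of the three theorems, and Sect.~5 gives a summary.

\section{Preliminaries and notation}

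\subsection{Mesh conditions}
Let $\Omega$ be partitioned into fixed Lipschitz polyhedra
$\Omega_1,\dots,\Omega_N$, and call $\Gamma=\bigcup_i\dO$ the skeleton. A face of
one subdomain may be shared with several others. Each $\Omega_i$ has its own
conforming tetrahedral mesh $\T_i$, whose faces on $\dO$ form the set $\F_i$. The
skeleton has a conforming triangulation $\Sk$ such that every $\dO$ is a union of
its triangles. Elements are closed, and $h_K$ and $\rho_K$ are the diameter and
the inradius of $K$. We assume that, for a fixed $\gamma$,
\begin{align}
 h_K&\le\gamma\rho_K &&\text{for all }K\in\T_1\cup\dots\cup\T_N\cup\Sk,\label{shape}\\
 h_T&\le\gamma h_F &&\text{if $T\in\Sk$ and $F\in\F_i$ overlap in a set of positive area.}
 \label{finer}
\end{align}
Condition \eqref{finer} can always be met by refining $\Sk$. No relation between
$\T_i$ and $\T_j$ is required. Let $h$ be the largest diameter of a tetrahedron,
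and let $\hh$ be the function on $\dO$ that equals $h_F$ on $F\in\F_i$. We write
$a\lesssim b$ if $a\le Cb$, where $C$ depends only on the partition, $\gamma$,
$\varepsilon$, $\nu$, the order $k$ and the stabilization parameter.

Two tetrahedra of $\T_i$ are called adjacent if they share a face. Two triangles
of $\F_i$, or of $\Sk$, are called adjacent if they share an edge and lie on the
same $\dO$. We shall use the following \emph{chain property}: two elements of one
mesh that contain a point $x$ are joined by a chain of adjacent elements
containing $x$. For $\T_i$, for $\F_i$, and for the triangles of $\Sk$ on one
$\dO$, this holds because $\Omega_i$ is Lipschitz. Moreover, $x$ has arbitrarily
small neighbourhoods whose intersection with $\Omega$ is connected, and remains so
when the edges of $\Sk$ are removed. Hence the subdomains meeting at $x$ are
linked by common triangles containing $x$, which gives the property for $\Sk$. By
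\eqref{shape}, the chains have bounded length and their elements have comparable
diameters.

\subsection{Function spaces}
The $L^2$ inner product and norm on a set $D$ are $(\cdot,\cdot)_D$ and
$\|\cdot\|_D$, and $D=\Omega$ is omitted. On surfaces we write
$\an{\cdot,\cdot}_D$, and we abbreviate
\[
 \an{\cdot,\cdot}_\partial=\sum_i\an{\cdot,\cdot}_{\dO},\qquad
 \|\cdot\|_\partial^2=\sum_i\|\cdot\|_{\dO}^2 .
\]
The Sobolev norms and seminorms are $\|\cdot\|_{s,D}$ and $|\cdot|_{s,D}$, and
$\|\cdot\|_{\curl,D}$ is the norm of $H(\curl;D)$. The curl of a broken field is
taken in each subdomain. On $\dO$, let $n$ be the outer normal, $v_t$ the
tangential trace of $v$, and $\gG$ and $\curl_\Gamma$ the surface gradient and
curl, so that $\curl_\Gamma v_t=n\cdot\curl v$. We have
\begin{align}
 (\curl v,w)_{\Omega_i}-(v,\curl w)_{\Omega_i}&=\an{n\times v,w}_{\dO},\label{green}\\
 \an{n\times\xi,\gG p}_{\dO}&=\an{\curl_\Gamma\xi,p}_{\dO}.\label{stokes}
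\end{align}
In \eqref{stokes}, $p\in H^1(\dO)$, and $\xi$ is a tangential field with
$\xi$ and $\curl_\Gamma\xi$ in $L^2(\dO)$.

Three known facts on a Lipschitz polyhedron $D$ will be needed; see \cite{CM10}
for the first two and \cite{BCS02,Monk03} for the third.
\begin{itemize}
\item[(F1)] If $s\ge0$ is an integer and $v,\curl v\in H^s(D)^3$, then
$v=z+\nabla p$ with
$\|z\|_{s+1,D}+\|p\|_{s+1,D}\lesssim\|v\|_{s,D}+\|\curl v\|_{s,D}$.
\item[(F2)] If $v\in H_0(\curl;D)$, then (F1) holds for $s=0$ with
$p\in H^1_0(D)$.
\item[(F3)] If $p\in H^1(D)$ and the tangential trace of $\nabla p$ is in
$L^2(\partial D)$, then $p\in H^1(\partial D)$ and this trace equals $\gG p$.
\end{itemize}

Let $Z=\{v\in V:\curl v=0\}$, and let $X$ be its orthogonal complement in $V$
with respect to $(\varepsilon\cdot,\cdot)$. If $v\in X$ is written as in (F2),
then $v$ is an orthogonal projection of $z$. Hence $X$ is compactly embedded in
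$L^2(\Omega)^3$. The positive eigenvalues
$\lambda_1\le\lambda_2\le\cdots\to\infty$ of \eqref{evp} are the min--max values
of the Rayleigh quotient on $X$.

\subsection{Finite element spaces and projections}
Let $\Pol^r$ denote the polynomials of degree at most $r$, and
$\Lag^r(\mathcal M)$ the continuous piecewise $\Pol^r$ functions on a mesh
$\mathcal M$. Let $\Ned^r(\T_i)$ be the N\'ed\'elec space of the first kind whose
local space lies between $(\Pol^{r-1})^3$ and $(\Pol^r)^3$, and let $\Pi^r$ be its
canonical interpolation operator \cite{Monk03}. No boundary condition is built
into these spaces.

Fix $k\ge1$. Let $B_i$ consist of the functions in $\Lag^{k+2}(\T_i)$ that vanish
at all Lagrange nodes off $\dO$. Each function in $\Lag^{k+2}(\F_i)$ is the trace
of exactly one $b\in B_i$, and scaling gives
\begin{equation}\label{bext}
 \|\nabla b\|_{\Omega_i}^2+\|\hh^{1/2}\gG b\|_{\dO}^2
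 \lesssim\sum_{F\in\F_i}h_F\|b\|_{L^\infty(F)}^2 .
\end{equation}
The spaces of potentials and of fields in $\Omega_i$ are
\[
 W_i=\Lag^k(\T_i)+B_i,\qquad V_i=\Ned^k(\T_i)+\nabla B_i\supset\nabla W_i .
\]
The hybrid space $\hat V$ consists of the tangential fields on $\Gamma$ that are
of degree $k$ on each $T\in\Sk$, vanish on $\partial\Omega$, and have a continuous
component along the common edge of any two adjacent triangles. We set
$\bm V_h=\prod_iV_i\times\hat V$. For $\bm v=\{v,\hat v\}\in\bm V_h$ we write
$v_i=v|_{\Omega_i}$ and define the jump by
\[
 \jump{\bm v}=\hat v-(v_i)_t\quad\text{on }\dO .
\]

On $\dO$, let $\Proj$ be the $L^2$-projection onto the tangential fields that are
of degree $k$ on each $F\in\F_i$, with no continuity between faces. Integration by
parts on $F$ shows that, for $\psi\in H^1(F)$,
\begin{equation}\label{moments}
 \psi\perp\Pol^{k-1}(F)\ \text{ and }\ \psi\perp\Pol^k(e)\text{ on each edge $e$ of $F$}
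 \quad\Longrightarrow\quad\Proj\gG\psi=0\text{ on }F.
\end{equation}
These moments and the three vertex values are the degrees of freedom of
$\Pol^{k+2}(F)$. This explains the degree chosen for $B_i$.

\subsection{Mesh-dependent norms}
We use
\begin{align*}
 |\bm v|_{\rm j}^2&=\|\hh^{-1/2}\Proj\jump{\bm v}\|_\partial^2
   +\|\hh^{1/2}\jump{\bm v}\|_\partial^2
   +\|\hh^{1/2}\curl_\Gamma\jump{\bm v}\|_\partial^2,\\
 \|\bm v\|_{0,h}^2&=\|v\|^2+\|\hh^{1/2}\jump{\bm v}\|_\partial^2,\qquad
 \enorm{\bm v}^2=\|v\|^2+\|\curl v\|^2+|\bm v|_{\rm j}^2 .
\end{align*}
An element of $\bm V_h$ is determined by the pair $(v,\jump{\bm v})$. We identify
a field $u$ in $V$ or in $L^2(\Omega)^3$ with the pair $(u,0)$. In this way the
norms, and the bilinear forms defined below, extend to differences such as
$u-\bm v$.

\subsection{Auxiliary inequalities}
The elementwise trace, inverse and Poincar\'e inequalities are used without
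comment. By equivalence of norms on a reference element, for $v\in\Ned^k(K)$ there
is $p\in\Pol^k(K)$, and for $\hat v\in\Pol^k(T)^2$ there is
$\hat p\in\Pol^{k+1}(T)$, such that
\begin{equation}\label{locpot}
 \|v-\nabla p\|_K\lesssim h_K\|\curl v\|_K,\qquad
 \|\hat v-\gG\hat p\|_T\lesssim h_T\|\curl_\Gamma\hat v\|_T .
\end{equation}

The first lemma replaces the bound on the complementary projection in
\cite{Oikawa15}.

\begin{lemma}[Control of the jump]\label{lem:jump}
Let $\bm v\in\bm V_h$, and let $w\in H(\curl;\Omega_i)$ have its tangential trace
in $L^2(\dO)$. Then
\[
 |\an{n\times\jump{\bm v},w}_{\dO}|\lesssim|\bm v|_{\rm j}\|w\|_{\curl,\Omega_i}.
\]
\end{lemma}
\begin{proof}
Put $\xi=\jump{\bm v}$ and write $w=z+\nabla p$ by (F1) with $s=0$. By (F3),
$p\in H^1(\dO)$. Let $\bar z$ be the elementwise mean of $z$, and let
$p_h\in\Lag^1(\T_i)$ be the Scott--Zhang interpolant of $p$ \cite{SZ90}. The
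fields $\bar z$ and $\nabla p_h$ are piecewise constant, so \eqref{stokes} yields
\[
 \an{n\times\xi,w}_{\dO}=\an{n\times\xi,z-\bar z}_{\dO}
 +\an{n\times\Proj\xi,\bar z+\nabla p_h}_{\dO}
 +\an{\curl_\Gamma\xi,p-p_h}_{\dO}.
\]
The $L^2(\dO)$ norms of $\hh^{-1/2}(z-\bar z)$, $\hh^{1/2}(\bar z+\nabla p_h)$ and
$\hh^{-1/2}(p-p_h)$ are bounded by $\|z\|_{1,\Omega_i}+\|p\|_{1,\Omega_i}$, up to
a constant. The Schwarz inequality gives the claim. \qed
\end{proof}

The next lemma is due to Veeser \cite{Veeser16} for meshes of a domain. We include
the proof because we also need it on the skeleton, which is not a manifold.

\begin{lemma}[Local and global approximation]\label{lem:avg}
Let either {\rm(a)} $\mathcal M=\T_i$ and $\Phi\in H^1(\Omega_i)$, or {\rm(b)}
$\mathcal M=\Sk$ and $\Phi$ be a function on $\Gamma$ that belongs to every
$H^1(\dO)$ and vanishes on $\partial\Omega$. Given $r\ge1$ and $p_K\in\Pol^r(K)$
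for $K\in\mathcal M$, put $\eta_K=\|\nabla(\Phi-p_K)\|_K$. Then there is
$\phi\in\Lag^r(\mathcal M)$, vanishing on $\partial\Omega$ in case {\rm(b)}, with
\[
 \|\nabla(\Phi-\phi)\|_K\lesssim\sum_{K'\cap K\ne\emptyset}\eta_{K'}
 \qquad\forall K\in\mathcal M .
\]
In case {\rm(b)}, $\nabla$ stands for $\gG$.
\end{lemma}
\begin{proof}
Let $d\in\{2,3\}$ be the dimension of the elements. In case (b), replace $p_K$ by
$0$ if $K\subset\partial\Omega$; this does not increase $\eta_K$. Add constants so
that $\Phi-p_K$ has mean zero on $K$. If $K$ and $K'$ are adjacent, $\Phi$ has the
same trace on $K\cap K'$ from both sides. Hence
\[
 \|p_K-p_{K'}\|_{L^\infty(K\cap K')}\lesssim h_K^{1-d/2}(\eta_K+\eta_{K'}).
\]
At each Lagrange node, let $\phi$ take the value of $p_K$ for one element $K$
containing the node. In case (b), choose $K\subset\partial\Omega$ whenever this is
possible. By the chain property, the nodal values of $\phi-p_K$ on any $K$ are
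bounded by $Ch_K^{1-d/2}\sum_{K'\cap K\ne\emptyset}\eta_{K'}$. Scaling and the
triangle inequality finish the proof. \qed
\end{proof}

\subsection{Approximation property}
\begin{lemma}[Approximation property]\label{lem:app}
Let $u\in V$ satisfy $u=z_i+\nabla p_i$ in $\Omega_i$, where $z_i$ and $p_i$ are of
class $H^{k+1}(\Omega_i)$. Then there is $\bm v\in\bm V_h$ with
\begin{equation}\label{app}
 \enorm{u-\bm v}\lesssim h^k\sum_i\left(\|z_i\|_{k+1,\Omega_i}+\|p_i\|_{k+1,\Omega_i}\right).
\end{equation}
If all $z_i$ vanish, then $\curl v$, $\Proj\jump{\bm v}$ and
$\curl_\Gamma\jump{\bm v}$ vanish as well.
\end{lemma}
\begin{proof}
Extend $z_i$ and $p_i$ boundedly to $H^{k+1}$ functions on $\mathbb R^3$. They are
continuous, since $k\ge1$.

\emph{Step 1: the hybrid unknown.} On $T\in\Sk$, let $\hat\Pi$ and $\hat I$ be the
canonical interpolation operators onto the second-kind edge element $\Pol^k(T)^2$
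and onto $\Pol^{k+1}(T)$. They satisfy $\hat\Pi\gG p=\gG\hat Ip$ for
$p\in C^1(T)$. Define
\[
 \hat v=\hat\Pi z_i+\gG\hat Ip_i\quad\text{on }T\subset\dO .
\]
If $T$ also lies on $\partial\Omega_j$, then $\gG(p_i-p_j)=(z_j-z_i)_t$ is
continuous on $T$, so the two definitions agree. In the same way $\hat v=0$ on
$\partial\Omega$. Thus $\hat v\in\hat V$. Let $K_T$ be a tetrahedron with base $T$
and apex at height $h_T$ over the barycenter of $T$. These tetrahedra have bounded
overlap, because $\Gamma$ lies in finitely many planes. The Bramble--Hilbert lemma
on $K_T$ gives
\begin{align}
 h_T^{-1/2}\|(z_i)_t-\hat\Pi z_i\|_T+h_T^{1/2}\|\curl_\Gamma((z_i)_t-\hat\Pi z_i)\|_T
   &\lesssim h_T^k|z_i|_{k+1,K_T},\label{hatz}\\
 h_T^{1/2}\left(\|\gG(p_i-\hat Ip_i)\|_T+\|p_i-\hat Ip_i\|_{L^\infty(T)}\right)
   &\lesssim h_T^k|p_i|_{k+1,K_T}.\label{hatp}
\end{align}

\emph{Step 2: the field $z_i$.} The function $w=\Pi^{k+1}z_i-\Pi^kz_i$ has zero
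integral along every edge of $\T_i$, and
$\|w\|_{\curl,K}\lesssim h_K^k\|z_i\|_{k+1,K}$. Choose a vertex $x_\sigma$ of each
subsimplex $\sigma$ of $\T_i$. Define $q\in\Lag^{k+2}(\T_i)$ as follows: at a node
$x$ in the relative interior of $\sigma$, let $q(x)$ be the line integral of $w$
from $x_\sigma$ to $x$. It is single-valued, as it involves only the tangential
trace of $w$ on $\sigma$, and $q$ vanishes at the vertices. If $\curl w=0$ on $K$,
then $w$ has a potential in $\Pol^{k+1}(K)$ that vanishes at all four vertices,
and this potential is $q$. The construction is linear, local and affine
invariant. Hence, by equivalence of norms,
\[
 \|w-\nabla q\|_K\lesssim h_K\|\curl w\|_K,\qquad
 h_K^{1/2}\|q\|_{L^\infty(K)}\lesssim\|w\|_K .
\]
Let $b_i\in B_i$ have the same trace as $q$, and put
$y_i=\Pi^kz_i+\nabla b_i\in V_i$. On $\dO$ we have
\[
 (z_i-y_i)_t=(z_i-\Pi^{k+1}z_i)_t+(w-\nabla q)_t .
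\]
Also $\curl y_i=\curl\Pi^kz_i$. The usual interpolation estimates and \eqref{bext}
now give
\begin{multline}\label{yi}
 \|z_i-y_i\|_{\curl,\Omega_i}+\|\hh^{-1/2}(z_i-y_i)_t\|_{\dO}\\
 +\|\hh^{1/2}\curl_\Gamma(z_i-y_i)_t\|_{\dO}\lesssim h^k\|z_i\|_{k+1,\Omega_i}.
\end{multline}

\emph{Step 3: the potential $p_i$.} Let $Ip_i\in\Lag^k(\T_i)$ be the nodal
interpolant, and put $\psi_i=\hat Ip_i-Ip_i$ on $\dO$. By \eqref{shape} and
\eqref{finer}, each $T\in\Sk$ overlaps a bounded number of faces $F\in\F_i$, and
$h_Fh_T^{2k-1}\lesssim h^{2k}$. Therefore \eqref{hatp} and the corresponding
estimate for $I$ imply
\begin{equation}\label{psi}
 \|\hh^{1/2}\gG\psi_i\|_{\dO}^2+\sum_{F\in\F_i}h_F\|\psi_i\|_{L^\infty(F)}^2
 \lesssim h^{2k}\|p_i\|_{k+1,\Omega_i}^2 .
\end{equation}
Let $b_i'\in B_i$ have, on every $F\in\F_i$, the same vertex values and the same
moments \eqref{moments} as $\psi_i$. Then $\Proj\gG(\psi_i-b_i')=0$ and
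$\|b_i'\|_{L^\infty(F)}\lesssim\|\psi_i\|_{L^\infty(F)}$.

\emph{Step 4.} Set $v_i=y_i+\nabla(Ip_i+b_i')$. Then
\[
 \jump{\bm v}=\bigl(\hat\Pi z_i-(y_i)_t\bigr)+\gG(\psi_i-b_i')\quad\text{on }\dO .
\]
The first term is estimated by \eqref{hatz}, \eqref{yi} and \eqref{finer}. The
second has zero projection and zero surface curl, so it enters only
$\|\hh^{1/2}\jump{\bm v}\|_\partial$. This contribution and $\nabla b_i'$ are
estimated by \eqref{psi} and \eqref{bext}. Together with
$\|\nabla(p_i-Ip_i)\|_{\Omega_i}\lesssim h^k\|p_i\|_{k+1,\Omega_i}$, this proves
\eqref{app}. If $z_i=0$, then $y_i=0$, and the last assertion follows. \qed
\end{proof}

By (F1), the bound \eqref{app} is $O(h^k)$ whenever $u$ and $\curl u$ are of class
$H^k$ in each subdomain. Since $C_0^\infty(\Omega)^3$ is dense in $V$, we also have
\begin{equation}\label{dense}
 \lim_{h\to0}\ \inf_{\bm v\in\bm V_h}\enorm{u-\bm v}=0\qquad\forall u\in V .
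\end{equation}

\section{Reduced HDG method}

\subsection{The standard coupling}
We write the flux terms by means of a lifting \cite{ABCM02}. For
$\bm v\in\bm V_h$, let $R\bm v$ be the piecewise $(\Pol^k)^3$ field defined by
\begin{equation}\label{lift}
 (R\bm v,\mu)=\an{n\times\jump{\bm v},\mu}_\partial
 \quad\text{for all piecewise $(\Pol^k)^3$ fields }\mu .
\end{equation}
The discrete curl is $C_h\bm v=\curl v+R\bm v$. For $u\in V$ it reduces to
$C_hu=\curl u$. The standard HDG stiffness form, with a parameter $\tau>0$, is
\[
 A_{\rm std}(\bm u,\bm v)=(\nu C_h\bm u,C_h\bm v)
 +\tau\an{\hh^{-1}\jump{\bm u},\jump{\bm v}}_\partial .
\]
It vanishes on a piecewise gradient only if the tangential traces agree exactly
across the interfaces. Two unrelated meshes may have very few such fields in
common. The remaining gradients then receive a positive energy, which is the
source of the spurious eigenvalues.

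\subsection{The reduced scheme}
Because $n$ is constant on each face, $\jump{\bm v}$ can be replaced by
$\Proj\jump{\bm v}$ in \eqref{lift}. In particular,
\begin{equation}\label{Rbound}
 \|R\bm v\|\lesssim\|\hh^{-1/2}\Proj\jump{\bm v}\|_\partial .
\end{equation}
Following \cite{Oikawa15}, we split the penalty into its $\Proj$ part and its
$\I-\Proj$ part, and delete the latter. We then add the two weak terms announced
in the introduction. The resulting stiffness and mass forms are
\begin{align*}
 A_h(\bm u,\bm v)&=(\nu C_h\bm u,C_h\bm v)
  +\tau\an{\hh^{-1}\Proj\jump{\bm u},\Proj\jump{\bm v}}_\partial
  +\an{\hh\curl_\Gamma\jump{\bm u},\curl_\Gamma\jump{\bm v}}_\partial,\\
 M_h(\bm u,\bm v)&=(\varepsilon u,v)+\an{\hh\jump{\bm u},\jump{\bm v}}_\partial .
\end{align*}
The discrete versions of \eqref{evp} and \eqref{src} seek $\bm u_h\in\bm V_h$ with
\begin{subequations}
\begin{align}
 A_h(\bm u_h,\bm v)&=\lambda_hM_h(\bm u_h,\bm v)&&\forall\bm v\in\bm V_h,\label{evph}\\
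 A_h(\bm u_h,\bm v)-\omega^2M_h(\bm u_h,\bm v)&=(f,v)&&\forall\bm v\in\bm V_h.\label{srch}
\end{align}
\end{subequations}
Both forms are symmetric, and $M_h$ is positive definite on $\bm V_h$.

\paragraph{Remark.}
The subdomains communicate only through $\hat v$. The enrichment $\nabla B_i$ adds
a fixed number of functions per boundary face, and $\Proj$ is computed face by
face. As in a mortar method, the assembly involves integrals over the polygons
$F\cap T$. These may be arbitrarily thin.

\subsection{The discrete kernel}
The kernel of $A_h$ is
\[
 \bm Z_h=\{\bm v\in\bm V_h:\ \curl v=0,\ \Proj\jump{\bm v}=0,\
 \curl_\Gamma\jump{\bm v}=0\}.
\]
Let $\bm X_h$ be its $M_h$-orthogonal complement in $\bm V_h$. The positive
eigenvalues $\lambda_{1,h}\le\lambda_{2,h}\le\cdots$ of \eqref{evph} are the
min--max values of $A_h/M_h$ on $\bm X_h$.

\begin{lemma}[Completeness of the kernel]\label{lem:cdk}
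For every $g\in Z$ there are $\bm g_h\in\bm Z_h$ with $\|g-\bm g_h\|_{0,h}\to0$.
\end{lemma}
\begin{proof}
The extension of $g$ by zero is curl-free in $\mathbb R^3$. So $g=\nabla p$, where
$p\in H^1(\Omega)$ is constant on each component of $\partial\Omega$. Such a $p$ is
an $H^1$-limit of smooth functions that are locally constant near
$\partial\Omega$. Apply Lemma~\ref{lem:app} with $z_i=0$ to their gradients. \qed
\end{proof}

The next lemma turns an arbitrary collection of discrete potentials into an
element of $\bm Z_h$. The point is that the correction depends only on the
projected jump.

\begin{lemma}[Correction of potentials]\label{lem:corr}
For $\psi\in H^1(\dO)$ there is $\chi\in W_i$ with
\begin{equation}\label{corr}
 \Proj\gG(\psi-\chi)=0,\qquad\|\gG\chi\|_{\dO}\lesssim\|\Proj\gG\psi\|_{\dO}.
\end{equation}
If the right-hand side stays bounded along a sequence of meshes with $h\to0$, then
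a subsequence of $\nabla\chi$ converges in $L^2(\Omega_i)^3$.
\end{lemma}
\begin{proof}
We first define the trace $\chi\in\Lag^{k+2}(\F_i)$. It has the same moments
\eqref{moments} as $\psi$. Its value at a vertex $x$ is the mean of $\psi$ over one
edge of $\F_i$ containing $x$. This gives the identity in \eqref{corr}.

Fix $F\in\F_i$, and let $c_F$ be the mean of $\psi$ over an edge $e_0$ of $F$. Let
$a\in\Pol^{k-1}(F)$, and let $b$ be an edgewise $\Pol^k$ function on $\partial F$.
Add a constant to $b$ on $e_0$ to obtain $b'$ with $\int_{\partial F}b'=\int_Fa$.
There is $\mu\in\Pol^k(F)^2$ with divergence $a$ and normal trace $b'$. Thus
\[
 \int_{\partial F}(\psi-c_F)b-\int_F(\psi-c_F)a
 =\int_F\gG\psi\cdot\mu=\int_F\Proj\gG\psi\cdot\mu .
\]
By scaling, the projections of $\psi-c_F$ onto $\Pol^{k-1}(F)$ and onto
$\Pol^k(e)$ are therefore bounded in $L^\infty$ by $C\|\Proj\gG\psi\|_F$. In
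particular, the three edge means of $\psi$ differ by at most
$C\|\Proj\gG\psi\|_F$. The chain property then gives
$|\chi(x)-c_F|\lesssim\sum_{F'\ni x}\|\Proj\gG\psi\|_{F'}$ at each vertex $x$ of
$F$. All degrees of freedom of $\chi-c_F$ on $F$ are now estimated, and the bound
in \eqref{corr} follows.

It remains to extend $\chi$. Let $\chi^1\in\Lag^1(\F_i)$ be its nodal interpolant.
After subtracting from $\chi$ a constant on each component of $\dO$, we have
$\|\chi^1\|_{1,\dO}\lesssim\|\gG\chi\|_{\dO}$. Let $E\chi^1\in H^1(\Omega_i)$ be
the harmonic extension. Let $S_h$ be the Scott--Zhang operator onto $\Lag^1(\T_i)$
that preserves discrete traces \cite{SZ90}. Let $b\in B_i$ have the trace
$\chi-\chi^1$, and put $\chi=S_hE\chi^1+b$ in $\Omega_i$. By \eqref{bext},
$\|\nabla b\|_{\Omega_i}\lesssim h^{1/2}\|\gG\chi\|_{\dO}\to0$. Since $H^1(\dO)$ is
compactly embedded in $H^{1/2}(\dO)$, a subsequence of $E\chi^1$ converges in
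$H^1(\Omega_i)$. The operators $S_h$ are uniformly bounded on $H^1(\Omega_i)$ and
converge strongly to the identity, so $S_hE\chi^1$ has the same limit. \qed
\end{proof}

\section{Error analysis}
We begin with consistency, boundedness and coercivity. For
$w\in H(\curl;\Omega)$ and $\bm v\in\bm V_h$, set
\[
 \mathcal E(w;\bm v)=(\curl w,v)-(w,C_h\bm v),\qquad
 \sigma_h(w)=\sum_i\inf_{w_i\in\Ned^k(\T_i)}\|w-w_i\|_{\curl,\Omega_i}.
\]
Note that $\sigma_h(w)\to0$ for every $w$. Moreover, $\sigma_h(w)=O(h^k)$ if $w$
and $\curl w$ are of class $H^k$ in each subdomain \cite{Monk03}.

\begin{lemma}[Consistency]\label{lem:cons}
We have $|\mathcal E(w;\bm v)|\lesssim\sigma_h(w)|\bm v|_{\rm j}$.
\end{lemma}
\begin{proof}
Both sides are continuous in $w$, so we may take $w$ smooth on $\overline\Omega$.
Since $\hat v$ is single-valued and vanishes on $\partial\Omega$,
\begin{equation}\label{single}
 \an{n\times\hat v,w}_\partial=0 .
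\end{equation}
Hence \eqref{green} and \eqref{lift} give, for any $w_i\in\Ned^k(\T_i)$,
\begin{align*}
 \mathcal E(w;\bm v)&=\an{n\times\jump{\bm v},w}_\partial-(w,R\bm v)\\
 &=\sum_i\left(\an{n\times\jump{\bm v},w-w_i}_{\dO}-(w-w_i,R\bm v)_{\Omega_i}\right).
\end{align*}
Now apply Lemma~\ref{lem:jump} and \eqref{Rbound}. \qed
\end{proof}

\begin{lemma}[Boundedness and coercivity]\label{lem:coer}
For every $\tau>0$, the forms $A_h$ and $M_h$ are bounded on $V+\bm V_h$ with
respect to $\enorm{\cdot}$, and
$\enorm{\bm v}^2\lesssim A_h(\bm v,\bm v)+M_h(\bm v,\bm v)$.
\end{lemma}
\begin{proof}
Both statements follow from $C_h\bm v=\curl v+R\bm v$ and \eqref{Rbound}. \qed
\end{proof}

In the next three lemmas, $h\to0$ along an arbitrary sequence of meshes.

\begin{lemma}[Weak limits]\label{lem:weak}
Let $\bm v_h\in\bm V_h$ be bounded in $\enorm{\cdot}$. Then there is $v\in V$ such
that, along a subsequence, $v_h\rightharpoonup v$ and
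$C_h\bm v_h\rightharpoonup\curl v$ in $L^2(\Omega)^3$.
\end{lemma}
\begin{proof}
Let $v$ and $c$ be weak limits of $v_h$ and $C_h\bm v_h$. By Lemma~\ref{lem:cons},
$(\curl w,v)=(w,c)$ for all $w\in H(\curl;\Omega)$. This means that $v\in V$ and
$\curl v=c$. \qed
\end{proof}

The main step is the following analogue of the discrete regular decomposition
\cite{HX07}.

\begin{lemma}[Decomposition]\label{lem:dec}
Let $\bm v_h\in\bm V_h$ be bounded in $\enorm{\cdot}$. Then there are
$\bm g_h\in\bm Z_h$ and $r\in L^2(\Omega)^3$ such that
$\|\bm v_h-\bm g_h-r\|_{0,h}\to0$ along a subsequence.
\end{lemma}
\begin{proof}
We drop the index $h$ and assume that $\enorm{\bm v}\le1$.

\emph{Step 1: potentials in the subdomains.} Put $y=\Pi^kv_i$. Since $\Pi^k$ maps
$\nabla B_i$ into $\nabla\Lag^k(\T_i)$, we have $v_i-y\in\nabla W_i$. Hence
$\curl y=\curl v_i$, and by scaling $\|y\|_{\curl,\Omega_i}\lesssim1$. Write
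$y=z_i+\nabla\Phi_i$ by (F1), with $\|z_i\|_{1,\Omega_i}\lesssim1$. Let $\bar z_K$
be the mean of $z_i$ on $K\in\T_i$. Applying \eqref{locpot} to $y-\bar z_K$, we
find $p_K\in\Pol^k(K)$ with
\[
 \|\nabla(\Phi_i-p_K)\|_K\lesssim h_K\left(|z_i|_{1,K}+\|\curl y\|_K\right).
\]
Let $\phi\in\Lag^k(\T_i)$ be given by Lemma~\ref{lem:avg}(a), and put
$r_i=y-\nabla\phi$. Then $r_i-z_i=\nabla(\Phi_i-\phi)$. Thus there is
$\phi_i\in W_i$ with
\begin{equation}\label{ri}
 v_i=\nabla\phi_i+r_i,\qquad\sum_{K\in\T_i}h_K^{-2}\|r_i-z_i\|_K^2\lesssim1 .
\end{equation}
For a face $F\in\F_i$ of $K$, the polynomial $r_i-\bar z_K$ satisfies a discrete
trace inequality, so that
\[
 \|r_i\|_F\lesssim h_K^{-1/2}\|r_i-z_i\|_K+h_K^{1/2}|z_i|_{1,K}+\|z_i\|_F .
\]
Summing the squares, we obtain
\begin{equation}\label{ritrace}
 \|r_i\|_{\dO}\lesssim1 .
\end{equation}

\emph{Step 2: a conforming field with trace $\hat v$.} For $w$ smooth on
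$\overline\Omega_i$, \eqref{green} gives
\[
 \an{n\times\hat v,w}_{\dO}=\an{n\times\jump{\bm v},w}_{\dO}
 +(\curl v_i,w)_{\Omega_i}-(v_i,\curl w)_{\Omega_i}.
\]
By Lemma~\ref{lem:jump}, this is bounded by $C\|w\|_{\curl,\Omega_i}$. The Riesz
theorem provides fields $U_i$ and $U_i'$, bounded in $L^2(\Omega_i)^3$, such that
\[
 \an{n\times\hat v,w}_{\dO}=(U_i',w)_{\Omega_i}-(U_i,\curl w)_{\Omega_i}.
\]
Compactly supported $w$ show that $U_i'=\curl U_i$. General $w$ then show that the
tangential trace of $U_i$ is $\hat v$. By \eqref{single}, the $U_i$ form a field
$U\in V$ with $\|U\|_{\curl,\Omega}\lesssim1$.

\emph{Step 3: a potential on the skeleton.} Write $U=z+\nabla\Phi$ by (F2), with
$\|z\|_{1,\Omega}\lesssim1$ and $\Phi\in H^1_0(\Omega)$. By (F3), $\Phi$ belongs to
every $H^1(\dO)$, and $\gG\Phi=\hat v-z_t$. By \eqref{locpot}, there are
$\hat p_T\in\Pol^{k+1}(T)$ with
\[
 \|\gG(\Phi-\hat p_T)\|_T\lesssim\|z\|_T+h_T\|\curl_\Gamma\hat v\|_T .
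\]
On $\dO$ we have $\curl_\Gamma\hat v=\curl_\Gamma\jump{\bm v}+n\cdot\curl v_i$. In
view of \eqref{finer}, the squares of the right-hand sides therefore have a
bounded sum. Lemma~\ref{lem:avg}(b) yields $\hat\phi\in\Lag^{k+1}(\Sk)$, vanishing
on $\partial\Omega$, such that
\begin{equation}\label{rhat}
 \hat v=\gG\hat\phi+\hat r,\qquad\|\hat r\|_\Gamma\lesssim1 .
\end{equation}
Note that $\gG\hat\phi\in\hat V$.

\emph{Step 4: matching the potentials.} Put $\psi_i=\hat\phi-\phi_i$ on $\dO$.
Then
\[
 \Proj\gG\psi_i=\Proj\jump{\bm v}-\Proj\hat r+\Proj(r_i)_t ,
\]
which is bounded in $L^2(\dO)$ by \eqref{ritrace} and \eqref{rhat}. Let
$\chi_i\in W_i$ be given by Lemma~\ref{lem:corr} for $\psi_i$. Define $\bm g$ by
$g_i=\nabla(\phi_i+\chi_i)$ and $\hat g=\gG\hat\phi$. Its jump is
$\gG(\psi_i-\chi_i)$, so $\bm g\in\bm Z_h$. The jump of $\bm v-\bm g$ is
$\hat r-(r_i)_t+\gG\chi_i$, which is bounded in $L^2(\dO)$. Hence
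\[
 \|\hh^{1/2}\jump{\bm v-\bm g}\|_\partial\lesssim h^{1/2}\to0 .
\]
Finally, $v_i-g_i=z_i+(r_i-z_i)-\nabla\chi_i$ in $\Omega_i$. Along a subsequence,
the three terms converge in $L^2(\Omega_i)^3$, by Rellich's theorem, by
\eqref{ri}, and by Lemma~\ref{lem:corr}, respectively. \qed
\end{proof}

We can now verify the discrete compactness property in the sense of Kikuchi
\cite{Kikuchi89}. The way in which it is combined with Lemma~\ref{lem:cdk} follows
\cite{CFR00,BP06}.

\begin{lemma}[Discrete compactness]\label{lem:dcp}
Let $\bm v_h\in\bm X_h$ be bounded in $\enorm{\cdot}$. Then there is $v\in X$ such
that, along a subsequence, $\|\bm v_h-v\|_{0,h}\to0$ and
$C_h\bm v_h\rightharpoonup\curl v$.
\end{lemma}
\begin{proof}
Let $v\in V$ be given by Lemma~\ref{lem:weak}. Testing $\bm v_h$ in $M_h$ with the
approximations of Lemma~\ref{lem:cdk} shows that $(\varepsilon v,g)=0$ for all
$g\in Z$. Thus $v\in X$. Take $\bm g_h$ and $r$ from Lemma~\ref{lem:dec}. The
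$\bm g_h$ are bounded in $\|\cdot\|_{0,h}$, hence in $\enorm{\cdot}$, and
$C_h\bm g_h=0$. By Lemma~\ref{lem:weak}, their weak limit $v-r$ lies in $Z$.
Consequently
\[
 M_h(\bm v_h,\bm v_h)=M_h(\bm v_h,\bm v_h-\bm g_h)\to(\varepsilon v,r)=(\varepsilon v,v).
\]
Together with $v_h\rightharpoonup v$, this gives
$M_h(\bm v_h-v,\bm v_h-v)\to0$. \qed
\end{proof}

\begin{theorem}[Spectral correctness]\label{thm:spec}
Assume \eqref{shape} and \eqref{finer}, and let $k\ge1$ and $\tau>0$. Then
\[
 \lim_{h\to0}\lambda_{j,h}=\lambda_j\qquad\text{for every }j\ge1 .
\]
In particular, a compact set that contains neither $0$ nor an eigenvalue of
\eqref{evp} contains no eigenvalue of \eqref{evph} when $h$ is small.
\end{theorem}
\begin{proof}
Let $u$ lie in the span of the first $j$ eigenfunctions in $X$. Let $\bm v_h(u)$
be its best approximation in $\bm V_h$ with respect to $\enorm{\cdot}$. Let
$\bm w_h(u)$ be the $M_h$-orthogonal projection of $\bm v_h(u)$ onto $\bm X_h$.
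Both depend linearly on $u$, and their difference lies in $\bm Z_h$. By
\eqref{dense},
\[
 A_h(\bm w_h(u),\bm w_h(u))\to(\nu\curl u,\curl u),\qquad C_h\bm w_h(u)\to\curl u .
\]
The $\bm w_h(u)$ are bounded in $\enorm{\cdot}$. Any limit supplied by
Lemma~\ref{lem:dcp} is an element of $X$ with the same curl as $u$, so it equals
$u$. Thus $M_h(\bm w_h(u),\bm w_h(u))\to(\varepsilon u,u)$. As $u$ ranges over a
finite-dimensional space, the min--max principle shows that $\dim\bm X_h\ge j$ for
small $h$, and that $\limsup\lambda_{j,h}\le\lambda_j$.

Conversely, pass to a subsequence on which $\lambda_{j,h}$ tends to its lower
limit $\ell$. The first $j$ $M_h$-orthonormal eigenfunctions in $\bm X_h$ are
bounded in $\enorm{\cdot}$. By Lemma~\ref{lem:dcp}, a further subsequence of them
converges to an $\varepsilon$-orthonormal family in $X$. By weak lower
semicontinuity, $(\nu\curl v,\curl v)\le\ell(\varepsilon v,v)$ on the span of this
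family. Hence $\lambda_j\le\ell$. \qed
\end{proof}

We turn to the time-harmonic problem. In the remaining two theorems, the constants
may also depend on $\omega$ and $\lambda$, respectively.

\begin{theorem}[Quasi-best approximation]\label{thm:src}
Suppose that $\omega^2>0$ is not an eigenvalue of \eqref{evp}. Let $u$ solve
\eqref{src}, and put $w=\nu\curl u$. For small $h$, problem \eqref{srch} has a
unique solution, and
\begin{equation}\label{quasi}
 \enorm{u-\bm u_h}\lesssim\inf_{\bm v\in\bm V_h}\enorm{u-\bm v}+\sigma_h(w).
\end{equation}
The right-hand side tends to zero. If $u$, $\curl u$, $w$ and $\curl w$ are of
class $H^k$ in each subdomain, then $\enorm{u-\bm u_h}=O(h^k)$.
\end{theorem}
\begin{proof}
Put $B=A_h-\omega^2M_h$. By Theorem~\ref{thm:spec}, there is $\beta>0$ such that,
for small $h$, all eigenvalues of \eqref{evph}, including $0$, satisfy
$|\lambda_h-\omega^2|\ge\beta(1+\lambda_h)$. Expansion in discrete eigenfunctions
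and Lemma~\ref{lem:coer} give
\begin{equation}\label{infsup}
 \enorm{\bm y}\lesssim\sup_{0\ne\bm y'\in\bm V_h}\frac{B(\bm y,\bm y')}{\enorm{\bm y'}}
 \qquad\forall\bm y\in\bm V_h .
\end{equation}
So \eqref{srch} is uniquely solvable. Since $\curl w=f+\omega^2\varepsilon u$, we
have $B(u,\bm y')=(f,y')-\mathcal E(w;\bm y')$. Therefore
\[
 B(\bm u_h-\bm v,\bm y')=B(u-\bm v,\bm y')+\mathcal E(w;\bm y')
 \qquad\forall\bm v,\bm y'\in\bm V_h .
\]
Now \eqref{quasi} follows from \eqref{infsup}, Lemma~\ref{lem:cons} and the
triangle inequality. The other statements follow from \eqref{dense},
Lemma~\ref{lem:app} and (F1). \qed
\end{proof}

Our last result shows that the eigenvalues converge with twice this order.

\begin{theorem}[Eigenvalue error estimates]\label{thm:rate}
Let $\lambda=\lambda_l=\dots=\lambda_{l+m-1}$ be a positive eigenvalue of
multiplicity $m$, with eigenspace $Y$. Let $\bm Y_h$ be spanned by the
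eigenfunctions for $\lambda_{l,h},\dots,\lambda_{l+m-1,h}$, and put
\[
 \delta_h=\sup_{u\in Y,\ \|u\|=1}
 \Bigl(\inf_{\bm v\in\bm V_h}\enorm{u-\bm v}+\sigma_h(\nu\curl u)\Bigr).
\]
Then, for small $h$,
\[
 \sup_{u\in Y,\ \|u\|=1}\ \inf_{\bm y\in\bm Y_h}\enorm{u-\bm y}\lesssim\delta_h,
 \qquad\max_{l\le j<l+m}|\lambda-\lambda_{j,h}|\lesssim\delta_h^2 .
\]
If the elements of $Y$ have the regularity stated in Theorem~\ref{thm:src}, these
errors are $O(h^k)$ and $O(h^{2k})$, respectively.
\end{theorem}
\begin{proof}
Note that $\delta_h\to0$, because $Y$ is finite-dimensional. Put
$B=A_h-\lambda M_h$. Let $u\in Y$ with $\|u\|=1$, let $w=\nu\curl u$, and let
$\bm v\in\bm V_h$ be the best approximation of $u$. We have $B(u,u)=0$ and
$B(u,\cdot)=-\mathcal E(w;\cdot)$ on $\bm V_h$. Also
$|\bm v|_{\rm j}=|u-\bm v|_{\rm j}\le\delta_h$. By Lemma~\ref{lem:cons},
\begin{align}
 |B(\bm v,\bm y')|&\lesssim\delta_h\enorm{\bm y'}\qquad\forall\bm y'\in\bm V_h,\label{res}\\
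 |B(\bm v,\bm v)|&=|B(u-\bm v,u-\bm v)-2\mathcal E(w;\bm v)|\lesssim\delta_h^2 .\label{ray}
\end{align}
Write $\bm v=\bm y+\bm y^\perp$, where $\bm y\in\bm Y_h$ and $\bm y^\perp$ is
$M_h$-orthogonal to $\bm Y_h$. This splitting is also $B$-orthogonal. By
Theorem~\ref{thm:spec}, the estimate \eqref{infsup} holds for the present $B$ on
the orthogonal complement of $\bm Y_h$. Thus \eqref{res} gives
$\enorm{\bm y^\perp}\lesssim\delta_h$, and so $\enorm{u-\bm y}\lesssim\delta_h$.

For small $h$, the linear map $u\mapsto\bm y$ is therefore a bijection from $Y$ to
$\bm Y_h$, and $M_h(\bm y,\bm y)\gtrsim1$. By \eqref{ray},
\[
 |B(\bm y,\bm y)|=|B(\bm v,\bm v)-B(\bm y^\perp,\bm y^\perp)|\lesssim\delta_h^2 .
\]
Choosing $u$ so that $\bm y$ is an eigenfunction for $\lambda_{j,h}$ proves the
second estimate. The orders follow as in Theorem~\ref{thm:src}. \qed
\end{proof}

\section{Conclusion}
We have coupled edge elements of any order across nonmatching tetrahedral meshes
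by an HDG method with reduced stabilization. Removing the complementary part of
the jump from the penalty makes the discrete kernel complete, and two weak terms
suffice to retain consistency and discrete compactness. The method is spectrally correct without
regularity assumptions, and it has the same orders of convergence as conforming
edge elements for piecewise smooth solutions. The analysis assumes a fixed
partition with flat interfaces; partitions that vary with $h$ and curved interfaces
are not covered. We have not carried out numerical experiments.

\end{document}
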